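\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}\def\Z{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Wr}{Wr}

\title[A Gabor basis for $\Sch_\omega$]{A Gabor basis for rapidly decreasing ultradifferentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a uniformly discrete set $\Lambda\subset\R^{2d}$ such that the time-frequency shifts of $x_1\cdots x_de^{-|x|^2/2}$ along $\Lambda$ are an absolute Schauder basis of the Schwartz space, and also of $\Sch_\omega$ for every weight function $\omega(t)=o(t)$. The analysis operator of this system maps $\Sch_\omega$ isomorphically onto the whole space of $\omega$-rapidly decreasing sequences, and every element of $\Sch'_\omega$ has exactly one Gabor expansion. No such isomorphism exists for a lattice or for the Gaussian window. For our window, in one variable, there is none when $\omega(t)=t^\kappa$ with $1<\kappa<2$.
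\end{abstract}

\maketitle

\section{Introduction}

A Gabor expansion writes a function as a superposition of the time-frequency shifts
\[
\Pi(\sigma)\varphi(y)=e^{i\langle y,\xi\rangle}\varphi(y-x),\qquad \sigma=(x,\xi)\in\Lambda\subset\R^{2d},
\]
of a single window $\varphi$. Gabor \cite{Ga} wanted a well localized window and no redundancy. In $L^2(\R^d)$ the Balian--Low theorem stands in the way: the shifts of a Schwartz function are never a Riesz basis, whatever the set $\Lambda$ \cite[Corollary 1.2]{GOR}. Spaces of test functions are therefore studied with redundant Gabor frames, or else with bases that are not Gabor systems.

Boiti, Jornet, Oliaro and Schindl \cite{BJOS} took the first route to prove that the space $\Sch_\omega(\R^d)$ of rapidly decreasing ultradifferentiable functions is nuclear whenever $\omega(t)=o(t)$. For a Gaussian $\varphi$ and a dense enough lattice $\Lambda$, they showed that the analysis operator $C_\varphi f=(\langle f,\Pi(\sigma)\varphi\rangle)_{\sigma\in\Lambda}$ is an isomorphism of $\Sch_\omega(\R^d)$ onto a \emph{subspace} of
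\begin{equation}\label{seq}
\tilde\Lambda_\omega:=\Big\{(c_\sigma)_{\sigma\in\Lambda}:\ \sup_{\sigma\in\Lambda}|c_\sigma|e^{k\omega(|\sigma|)}<+\infty,\ \forall k\in\N\Big\}.
\end{equation}
Nuclearity was then characterized in \cite{DNV}. Isomorphisms onto a full sequence space are known through Hermite functions \cite{Au,BJOS2,L}. Debrouwere and Neyt \cite{DN} obtained others from the Wilson bases of \cite{DJJ}, and from Gabor frames combined with the Pe\l czy\'nski--Vogt decomposition method. None of these is the analysis operator of a Gabor system.

Gabor systems without redundancy have also been studied. Janssen \cite{J} expanded tempered distributions in Gaussians on the critical lattice, but the coefficients are not unique. For complete and minimal systems of Gaussians in $L^2$, see \cite{BBB,LS}. There are conditional Gabor bases of $L^2(\R)$ \cite{HP}, and even bases of translates \cite{FLT}; these results concern convergence in $L^2$. As far as we know, no Gabor system was known to be a basis of the Schwartz space $\Sch(\R^d)$ or of any $\Sch_\omega(\R^d)$.

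In this paper we show that in these spaces the redundancy can be removed altogether. Let $g(x)=c_d\,x_1\cdots x_d\,e^{-|x|^2/2}$ be the tensor power of the first Hermite function. We construct one uniformly discrete set $\Lambda\subset\R^{2d}$ such that, for every weight function $\omega$, the analysis operator and the synthesis operator $D_gc=\sum_\sigma c_\sigma\Pi(\sigma)g$ are \emph{surjective} isomorphisms
\[
C_g:\Sch_\omega(\R^d)\longrightarrow\tilde\Lambda_\omega,\qquad
D_g:\tilde\Lambda_\omega\longrightarrow\Sch_\omega(\R^d)
\]
(Theorem \ref{main}). Thus $\{\Pi(\sigma)g\}_{\sigma\in\Lambda}$ is a Schauder basis of $\Sch_\omega(\R^d)$ and of its dual. The weight $\omega(t)=\log(1+t)$ gives $\Sch(\R^d)$ and $\Sch'(\R^d)$. The same system is a basis of the Gelfand--Shilov spaces $\Sch^s_s(\R^d)$ for $s\ge1$. It is not a Riesz basis of $L^2$, but the $L^2$ norms of the biorthogonal functions grow at most polynomially.

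We also prove that no lattice can be used, and that the Gaussian cannot replace $g$ (Proposition \ref{nogo}). Moreover, for $d=1$ and $\omega(t)=t^\kappa$ with $1<\kappa<2$, no uniformly discrete set makes $C_g$ a surjective isomorphism (Theorem \ref{sharp}). So, for this window, the condition $\omega(t)=o(t)$ of \cite{BJOS} is sharp on the scale of powers.

The main step is to place points on concentric regular polygons in an annulus, in such a way that interpolation data at one edge of the annulus have an exponentially small effect at the other edge. For the first Hermite function this interpolation problem is governed by a Calogero--Moser matrix. We prescribe its spectrum and solve for the radii. The algebra we use is Ruijsenaars' duality \cite{R}, with the description of soliton tau functions by a rank one condition \cite{H,KG}; all the identities we need are proved below. The idea of prescribing badly approximable eigenvalues is familiar from localization theory \cite{Po}.

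Section \ref{sec2} translates the problem to the Fock space. Section \ref{sec3} treats one annulus. In Section \ref{sec4} we join the annuli by Fekete points and prove the main theorem. Section \ref{sec5} contains the negative results.

\section{Hermite and Gabor coefficients in $\Sch_\omega(\R^d)$}\label{sec2}

We use the weights of \cite{BJOS}.

\begin{Def}
A \emph{weight function} is a continuous increasing $\omega:[0,+\infty)\to[0,+\infty)$ such that, as $t\to+\infty$,
\[
(\alpha)\ \ \omega(2t)=O(\omega(t)),\qquad(\beta)\ \ \omega(t)=o(t),\qquad(\gamma)\ \ \log t=O(\omega(t)),
\]
and $(\delta)$ $t\mapsto\omega(e^t)$ is convex. The Fr\'echet space $\Sch_\omega(\R^d)$ consists of the $f\in\Sch(\R^d)$ for which $e^{\lambda\omega(|\cdot|)}\partial^\alpha f$ and $e^{\lambda\omega(|\cdot|)}\partial^\alpha\hat f$ are bounded for all $\lambda>0$ and $\alpha\in\N_0^d$.
\end{Def}

Our index sets $I$ are of two kinds: $\N_0^d$, with $\langle k\rangle:=1+|k|^{1/2}$, and uniformly discrete subsets of a Euclidean space, with $\langle\sigma\rangle:=1+|\sigma|$. In both cases $\sum_i\langle i\rangle^{-q}<+\infty$ for some $q$. We put
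\begin{align*}
\lambda_\omega(I)&:=\{c\in\C^I:\ \|c\|_k:=\textstyle\sup_i|c_i|e^{k\omega(\langle i\rangle)}<+\infty\text{ for all }k\in\N\},\\
\lambda^s(I)&:=\{c\in\C^I:\ \textstyle\sup_i|c_i|e^{\varepsilon\langle i\rangle^{1/s}}<+\infty\text{ for some }\varepsilon>0\},
\end{align*}
with the Fr\'echet and the (LB) topology, respectively. By $(\alpha)$, the space \eqref{seq} is $\lambda_\omega(\Lambda)$. Let $H_k$ be the orthonormal Hermite functions. We recall the following result from \cite{BJOS2,L}; for $\Sch(\R^d)$ it is due to Schwartz.

\begin{Th}\label{hermite}
Let $\omega$ be a weight function, or $\omega(t)=t^\kappa$ with $1<\kappa<2$, and let $s\ge1$. The map $f\mapsto(\langle f,H_k\rangle)_k$ is a topological isomorphism of $\Sch_\omega(\R^d)$ onto $\lambda_\omega(\N_0^d)$, and of $\Sch^s_s(\R^d)$ onto $\lambda^s(\N_0^d)$.
\end{Th}

\begin{Def}
A matrix $(T_{ij})_{i\in I,j\in J}$ is \emph{localized} if there are $C,c>0$ such that $|T_{ij}|\le C\langle i\rangle^C$ when $C^{-1}\le\langle i\rangle/\langle j\rangle\le C$, and $|T_{ij}|\le Ce^{-c(\langle i\rangle+\langle j\rangle)}$ otherwise.
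\end{Def}

\begin{Lemma}\label{loc}
Adjoints and tensor products of localized matrices are localized. A localized matrix maps $\lambda_\omega(J)$ continuously into $\lambda_\omega(I)$ for every weight function $\omega$, and $\lambda^s(J)$ continuously into $\lambda^s(I)$ for every $s\ge1$.
\end{Lemma}

\begin{proof}
The claim on adjoints is clear. Consider an entry of a tensor product for which one multi-index is much larger than the other. The largest coordinate gives an exponentially small factor, and the other factors are polynomially bounded. So the product is localized. Finally,
\[
|(Tx)_i|\le C\langle i\rangle^C\|x\|_m\sum_{\langle j\rangle\ge\langle i\rangle/C}e^{-m\omega(\langle j\rangle)}+C'e^{-c\langle i\rangle}\sup_j|x_j|.
\]
Given $k$, the right-hand side is at most $C_ke^{-k\omega(\langle i\rangle)}\|x\|_m$ for large $m$, by $(\alpha)$, $(\beta)$ and $(\gamma)$. The same estimate applies to the weights $e^{\varepsilon\langle\cdot\rangle^{1/s}}$, with a smaller $\varepsilon$ in the target space.
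\end{proof}

Now let $d=1$. The Bargmann transform $f\mapsto F$ is the unitary map of $L^2(\R)$ onto the Fock space $\mathcal H$ that sends $H_k$ to $e_k(z)=z^k/\sqrt{k!}$. We write
\[
F^\sharp(z):=|F(z)|e^{-|z|^2/2},\qquad \ell_a(F):=e^{-|a|^2/2}\big(F'(a)-\bar aF(a)\big).
\]
The following formula is standard (see \cite{Ab}):
\begin{equation}\label{stft}
\langle f,\Pi(x,\xi)H_1\rangle=\theta(x,\xi)\,\ell_a(F),\qquad a=\frac{x-i\xi}{\sqrt2},
\end{equation}
where $|\theta|=1$ and $\theta$ does not depend on $f$. In particular $\ell_a$ has norm one on $\mathcal H$.

\begin{Lemma}\label{fock}
There are absolute constants $C,\delta>0$ such that, for $F\in\mathcal H$:
\begin{itemize}
\item[(i)] $e_k^\sharp(z)\le e^{-(|z|-\sqrt k)^2/2}$ and $|\ell_a(e_k)|\le Ce^{-(|a|-\sqrt k)^2/4}$;
\item[(ii)] $|\langle F,e_k\rangle|\le Ck^{1/4}e^{(\rho-k)^2/k}\max_{|z|^2=\rho}F^\sharp(z)$ if $k\ge1$ and $\rho\ge k/2$;
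\item[(iii)] $|\langle F,e_k\rangle|\le C(k+1)\max_{|a|^2=k+1}|\ell_a(F)|$;
\item[(iv)] if $\ell_a(F)=1$ and $|\ell_b(F)|\le e^{|a-b|}$ for all $b\in\C$, then $|\ell_b(F)|>1/2$ for $|b-a|<\delta$.
\end{itemize}
\end{Lemma}

\begin{proof}
The first bound in (i) follows from $k!\ge(k/e)^k$ and $\log t\le t-1$. The function $G(w)=F(a+w)e^{-\bar aw-|a|^2/2}$ satisfies
\[
|G(w)|=e^{|w|^2/2}F^\sharp(a+w),\qquad|G'(w)-\bar wG(w)|=e^{|w|^2/2}|\ell_{a+w}(F)|.
\]
Cauchy's estimate for $G'(0)$ on $|w|=1$ gives the second bound in (i). The function $G'-\bar wG$ is biharmonic, so its gradient on $|w|\le1$ is bounded by a constant times its maximum on $|w|\le2$. This gives (iv). Part (ii) is Cauchy's estimate together with Stirling's formula. For (iii), take the $k$th Fourier coefficient, on the circle $|a|^2=k+1$, of
$a\,\ell_a(F)=e^{-|a|^2/2}\sum_l(l-|a|^2)\langle F,e_l\rangle e_l(a)$, and use Stirling's formula again.
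\end{proof}

\section{Interpolation on concentric polygons}\label{sec3}

Let $A$ be a large integer, to be fixed once and for all, and let $Q$ be an integer that is large in terms of $A$. We set
\[
n=12Q,\qquad N=An+1,\qquad K=nN.
\]
In this section $C_0,c_0$ are positive absolute constants, while $C,c$ may depend on $A$ but not on $Q$. All of them may change from line to line. We write $o(1)$ for a quantity that tends to $0$ as $A\to+\infty$, uniformly in all other parameters. Our aim is the following.

\begin{Prop}\label{cut}
If $A$ is large enough, then for all large $Q$ there are a set $\Gamma$ of $K$ points in $\{K-N\le|a|^2\le2K\}$, with mutual distances at least $c$, and polynomials $P_a\in\spn\{e_l:K\le l<2K\}$, $a\in\Gamma$, such that:
\begin{itemize}
\item[(a)] $\ell_b(P_a)=\delta_{ab}$ for $a,b\in\Gamma$, and $\|P_a\|\le CK^C$;
\item[(b)] $|\langle P_a,e_l\rangle|\le Ce^{-c\sqrt K}$ if one of the numbers $|a|^2$, $l$ is at most $1.2K$ and the other is at least $1.8K$.
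\end{itemize}
\end{Prop}

The set $\Gamma$ will consist of $n$ regular $N$-gons. By rotational symmetry the interpolation problem splits into $N$ systems of size $n$, with matrices $s-L$, $0<s<1$. For $s$ near $0$ or $1$ the solutions have no reason to decay quickly. We shall choose the eigenvalues $\mu_j$ of $L$ so that each of these slow solutions is stopped at one of the polygons.

\subsection*{The eigenvalues}
Let $\pi(i)\in\{0,\dots,Q-1\}$ be the rank of the fractional part of $i\sqrt2$ among those of $\sqrt2,2\sqrt2,\dots,Q\sqrt2$. Recall that $\dist(q\sqrt2,\Z)\ge1/(4q)$ for $q\in\N$. Dirichlet's theorem gives coprime $p,q$ with $q\le Q$ and $|q\sqrt2-p|<1/Q$, and then $q>Q/4$. Comparing $i\sqrt2$ with $ip/q$ for $i\le q$, we see that consecutive fractional parts differ by at most $6/Q$. Hence
\[
|\pi(i)-\pi(i')|\ge\frac Q{24|i-i'|},\qquad i\ne i'.
\]
For $1\le i\le Q$ put
\[
y_i=\frac{2Q+\pi(i)+\frac12}N,\qquad y_{Q+i}=\frac{\pi(i)+\frac12}N,\qquad y_{2Q+i}=\frac{4Q+\pi(i)+\frac12}N.
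\]
These $3Q$ numbers lie in $(0,1/A)$. We define
\begin{equation}\label{mu}
(\mu_{4i-3},\mu_{4i-2},\mu_{4i-1},\mu_{4i})=\big(-y_i,\ 1+y_i,\ \tfrac23+y_i,\ \tfrac13-y_i\big),\qquad1\le i\le3Q.
\end{equation}
For $i\neq j$ we then have $\mu_i-\mu_j\neq\pm1$ and
\begin{equation}\label{sep}
|\mu_i-\mu_j|\ge\frac{c_0}{A|i-j|}.
\end{equation}
It follows that, if $J\subset\{1,\dots,n\}$ is nonempty and has diameter at most $D$, with $D\ge1$, then
\begin{equation}\label{prod}
\prod_{j\in J}\Big(1+\frac1{|s-\mu_j|}\Big)\le(C_0A)^D\max_{j\in J}\Big(1+\frac1{|s-\mu_j|}\Big),\qquad s\in\C.
\end{equation}
Indeed, by \eqref{sep} the $(p+1)$th nearest of these $\mu_j$ is at distance at least $c_0p/(2AD)$ from $s$, and $\prod_{1\le p\le D}\big(1+2AD/(c_0p)\big)\le(C_0A)^D$.

\subsection*{The radii}
Put $x_j^0=j-1+\mu_j$. Consecutive differences of these numbers lie in $[0.6,2.1]$. Let $x=(x_1,\dots,x_n)$ range over the cube $|x_j-x_j^0|\le1/10$, and put $x_0=-1$, $x_{n+1}=n+1$. The function
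\[
U(\theta):=\big(K-\tfrac12+N\theta\big)^{N/2}
\]
satisfies $A/5\le(\log U)'\le A$ on $[-1,n+1]$. We set $v_j=U(x_j)$ and
\[
\A_k:=\big\{u\in\C:\ U(x_k+\tfrac1{20})\le|u|\le U(x_{k+1}-\tfrac1{20})\big\},\qquad0\le k\le n.
\]
Let $\one=(1,\dots,1)^T$, $Z=\diag(\mu_j)$, and
\[
B_{ij}=1-\frac1{(\mu_i-\mu_j)^2},\qquad\eta_j=\frac1{v_j}\prod_{i<j}B_{ij},\qquad X=\Big(\frac{\eta_i}{1-\mu_i+\mu_j}\Big)_{i,j=1}^n.
\]
These matrices satisfy the rank one condition
\begin{equation}\label{rank}
X-ZX+XZ=\eta\one^T.
\end{equation}
By Cauchy's determinant formula, the principal minor of $X$ indexed by $I\subset\{1,\dots,n\}$ is
\[
w(I)=\prod_{j\in I}\eta_j\prod_{\substack{i<j\\ i,j\in I}}B_{ij}^{-1}
=\prod_{j\in I}v_j^{-1}\prod_{\substack{i<j\\ i\notin I,\ j\in I}}B_{ij}.
\]
For $t\in\C^n$ we write $t_I=\prod_{j\in I}t_j$ and
\begin{equation}\label{tau}
\tau(u;t):=\det\big(1-uX\diag(t_j)\big)=\sum_I(-u)^{|I|}w(I)\,t_I,\qquad\tau(u):=\tau(u;\one).
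\end{equation}
Finally, let $I_k=\{1,\dots,k\}$ and $\|I\|_k=\sum_{j\in I\triangle I_k}|j-k-\frac12|$. On $\A_k$ the term $I=I_k$ dominates $\tau(u)$:

\begin{Lemma}\label{dom}
For $u\in\A_k$ and every $I$ we have $|u^{|I|}w(I)|\le e^{-A\|I\|_k/60}\,|u|^kw(I_k)$.
\end{Lemma}

\begin{proof}
Let $d_j=|j-k-\frac12|$. We have $|u|/v_j\le e^{-Ad_j/50}$ for $j>k$, and $v_j/|u|\le e^{-Ad_j/50}$ for $j\le k$. Since $w(I_k)=(v_1\cdots v_k)^{-1}$, it remains to estimate the product of the $B_{ij}$ in $w(I)$.

Assign each pair $i<j$ with $i\notin I$, $j\in I$ to an endpoint $p\in\{i,j\}$ for which $d_p$ is largest. If $p=i$ then $i\le k$, and if $p=j$ then $j>k$. In both cases $p\in I\triangle I_k$ and $j-i\le2d_p$. By \eqref{sep} and \eqref{prod}, the pairs assigned to $p$ contribute at most
\[
\prod_{0<|i-p|\le2d_p}\big(1+|\mu_i-\mu_p|^{-1}\big)^2\le(C_0A)^{C_0d_p}\le e^{Ad_p/300}.\qedhere
\]
\end{proof}

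For each fixed $c_0>0$,
\begin{equation}\label{sum}
\sum_{I\ne I_k}e^{-c_0A\|I\|_k}=\prod_{j=1}^n\big(1+e^{-c_0A|j-k-1/2|}\big)-1=o(1).
\end{equation}
Therefore
\begin{equation}\label{tauk}
\tau(u)=(-u)^kw(I_k)(1+o(1)),\qquad u\in\A_k.
\end{equation}
So the real polynomial $\tau$ has sign $(-1)^k$ on $\A_k\cap(0,+\infty)$, and it has $n$ simple zeros
\[
u_j=U(\tilde x_j),\qquad|\tilde x_j-x_j|<\tfrac1{20}.
\]
In particular $u_{j+1}/u_j\ge e^{A/20}$ and $\tau(u)=\prod_j(1-u/u_j)$.

Choose a real matrix $S$ with $S^{-1}XS=\diag(1/u_j)$, and let $L:=S^{-1}ZS$. Conjugate \eqref{rank} by $S$. The diagonal entries give $(S^{-1}\eta)_j(\one^TS)_j=1/u_j\neq0$, so we can normalize the columns of $S$ by $\one^TS=\one^T$. Using also the other entries, we obtain
\begin{equation}\label{Lax}
\one^TS=\one^T,\qquad(S^{-1}\eta)_j=\frac1{u_j},\qquad L_{ij}=\frac{u_j}{u_j-u_i}\quad(i\ne j).
\end{equation}
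We define the real numbers
\begin{equation}\label{r}
r_i:=L_{ii}+\sum_{j\ne i}\frac{u_i}{u_i-u_j}.
\end{equation}

\begin{Lemma}\label{fix}
We have $r_j=x_j^0+o(1)$ and $\big|\sum_{j\le k}r_j-k^2/2\big|\le C_0$. Moreover, the point $x$ of the cube can be chosen so that $u_j=U(r_j)$ for all $j$.
\end{Lemma}

\begin{proof}
The logarithmic derivative of $\det(1-uXe^{hZ})$ at $h=0$ is
\[
\sum_jL_{jj}\frac u{u-u_j}=\frac1{\tau(u)}\sum_I(-u)^{|I|}w(I)\sum_{j\in I}\mu_j.
\]
Take the mean over a circle $|u|=\mathrm{const}$ in $\A_k$. On the left we get $\sum_{j\le k}L_{jj}$. Since $|\sum_{I}\mu_j-\sum_{I_k}\mu_j|\le4\|I\|_k$, the right-hand side is $\sum_{j\le k}\mu_j+o(1)$, by Lemma \ref{dom}, \eqref{sum} and \eqref{tauk}. Also
\[
\sum_{i\le k}\sum_{j\ne i}\frac{u_i}{u_i-u_j}=\binom k2+\sum_{i\le k<j}\frac{u_i}{u_i-u_j}=\binom k2+o(1).
\]
Hence $\sum_{j\le k}r_j=\sum_{j\le k}x_j^0+o(1)$. This gives both estimates, because each quadruple in \eqref{mu} has sum $2$.

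The eigenvalues of $X$ are simple, so $\tilde x$ and $r$ depend continuously on $x$. The map $x\mapsto x-\tilde x+r$ sends the cube into itself, since $\frac1{20}+o(1)\le\frac1{10}$. By Brouwer's theorem it has a fixed point, and there $\tilde x=r$.
\end{proof}

We fix such an $x$ and set
\[
\Gamma:=\{a\in\C:\ \tau(a^N)=0\}.
\]
On the $j$th polygon, $a^N=u_j$, we have $|a|^2=\rho_j:=K-\frac12+Nr_j\in[K-N,2K]$. Since $r_{j+1}-r_j\ge1/2$ and $c\le N/\sqrt K\le C$, the mutual distances of the points of $\Gamma$ are at least $c$.

\subsection*{The interpolating polynomials}
For $0\le m<N$ let $s_m=(m+\frac12)/N\in(0,1)$. As $3\nmid N$, \eqref{mu} gives
\begin{equation}\label{arith}
s_m\ne\mu_j,\qquad N(s_m-\mu_j)\in\tfrac13\Z.
\end{equation}
Put $\tau_i(u)=\tau(u)/(1-u/u_i)$. For $\beta\in\C^n$, the polynomial $F(z)=z^{K+m}\sum_j\beta_j\tau_j(z^N)$ lies in $\spn\{e_l:K\le l<2K\}$. By \eqref{Lax} and \eqref{r},
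\[
u_i\tau_i'(u_i)=(r_i-L_{ii})\tau_i(u_i),\qquad u_i\tau_j'(u_i)=-L_{ij}\tau_i(u_i)\quad(j\ne i).
\]
Moreover $K+m-\rho_i=N(s_m-r_i)$. So, if $a^N=u_i$,
\[
aF'(a)-|a|^2F(a)=Na^{K+m}\tau_i(u_i)\,\big((s_m-L)\beta\big)_i.
\]
The matrix $s_m-L$ is invertible by \eqref{arith}. We put
\[
\Phi_j(u,s):=\sum_i\frac{((s-L)^{-1})_{ij}}{1-u/u_i}
\]
and, for $a^N=u_j$,
\begin{equation}\label{Pa}
P_a(z):=\frac{a\,e^{|a|^2/2}}{N^2\tau_j(u_j)}\sum_{m=0}^{N-1}\Big(\frac za\Big)^{K+m}\tau(z^N)\,\Phi_j(z^N,s_m).
\end{equation}
The computation above and the orthogonality of the characters of $\Z/N\Z$ give $\ell_b(P_a)=\delta_{ab}$ for $a,b\in\Gamma$. To estimate $\Phi_j$ we introduce
\[
\mathcal K_s(u,v):=\frac v{v-u}+\sum_j\Phi_j(u,s)\frac v{v-u_j},\qquad t_j(s):=\frac{s-\mu_j}{s+1-\mu_j}.
\]

\begin{Lemma}\label{tele}
With $1/t(s)=(1/t_j(s))_j$, we have the identity of rational functions
\[
\mathcal K_s(u,v)-\frac uv\,\mathcal K_{s+1}(u,v)=\frac{\tau(u;t(s))\,\tau(v;1/t(s))}{\tau(u)\tau(v)}=:E(s).
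\]
\end{Lemma}

\begin{proof}
Let $R_u=(1-uX)^{-1}$, $Y_s=(s-Z)^{-1}$ and $G_s=v\,\one^TR_uY_sR_v\eta$. By \eqref{Lax}, $\mathcal K_s=\frac v{v-u}-G_s$. Condition \eqref{rank} can be written as
\begin{equation}\label{rank2}
(s+1-Z)X-X(s-Z)=\eta\one^T,
\end{equation}
or as $XY_s-Y_{s+1}X=Y_{s+1}\eta\one^TY_s$. Multiply the last identity by $u\one^TR_u$ on the left and by $vR_v\eta$ on the right, and use $uR_uX=R_u-1$ and $vXR_v=R_v-1$. With $\alpha=u\one^TR_uY_{s+1}\eta$ and $\alpha'=v\one^TY_sR_v\eta$, we get
\[
G_s-\alpha'-\frac uvG_{s+1}+\alpha=\alpha\alpha'.
\]
Hence $\mathcal K_s-\frac uv\mathcal K_{s+1}=(1+\alpha)(1-\alpha')$. The formula for the determinant of a rank one perturbation, together with \eqref{rank2}, gives
\begin{align*}
(1+\alpha)\tau(u)&=\det(1-uX+uY_{s+1}\eta\one^T)=\det\big(1-uY_{s+1}X(s-Z)\big)=\tau(u;t(s)),\\
(1-\alpha')\tau(v)&=\det(1-vX-v\eta\one^TY_s)=\det\big(1-v(s+1-Z)XY_s\big)=\tau(v;1/t(s)).\qedhere
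\end{align*}
\end{proof}

\begin{Lemma}\label{green}
For $u\in\A_k$, $1\le j\le n$ and $0\le m<N$,
\[
|u/u_j|^{s_m}|\Phi_j(u,s_m)|\le CN^{10}.
\]
If one of $j,k$ is at most $n/4$ and the other is at least $3n/4$, the left-hand side is at most $Ce^{-cQ}$.
\end{Lemma}

\begin{proof}
We call the second situation the \emph{distant case}.

\emph{Step 1: reduction to $E$.} Choose a circle $|v|=\mathrm{const}$ in $\A_{j-1}$ and another in $\A_j$, both with $|u/v|\notin(\frac12,2)$. This is possible because the radii of each annulus have ratio larger than $4$. On these circles $c\le|v|/u_j\le C$. The difference of the means of $\mathcal K_s(u,\cdot)$ over them is $\Phi_j(u,s)$, plus $1$ if $u$ lies between the circles. The extra term occurs only when $|u|/u_j\le C$, and never in the distant case. It is therefore enough to prove the two bounds for
\[
|u/v|^{s_m}|\mathcal K_{s_m}(u,v)|,\qquad v\in\A_{k'},\quad k'\in\{j-1,j\},\quad|u/v|\notin(\tfrac12,2).
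\]

As a function of $s$, $\mathcal K_s$ is bounded at infinity and has poles only at the $\mu_i$. Iterating Lemma \ref{tele},
\[
\mathcal K_s=\sum_{p\ge0}(u/v)^pE(s+p)\ \text{ if }|u|\le|v|/2,\qquad
\mathcal K_s=-\sum_{p<0}(u/v)^pE(s+p)\ \text{ if }|u|\ge2|v|.
\]
Single terms may have a pole at $s_m$, so we average over the circle $|s-s_m|=1/(10N)$. By \eqref{arith}, $\mathcal K_s$ is holomorphic on the closed disc it bounds. Let $\bar E(\zeta)$ be the mean of $E$ over the circle $|s-\zeta|=1/(10N)$. Then
\begin{equation}\label{series}
|u/v|^{s_m}|\mathcal K_{s_m}(u,v)|\le\sum_\zeta|u/v|^\zeta|\bar E(\zeta)|.
\end{equation}
Here $\zeta$ runs over the positive elements of $s_m+\Z$ if $|u|\le|v|/2$, and over the negative ones if $|u|\ge2|v|$. On these circles, $|s-\mu_i|$ and $|s+1-\mu_i|$ are at least $1/(10N)$, again by \eqref{arith}.

\emph{Step 2: the polynomial bound.} By \eqref{tau}, $E=\sum_{I,I'}E_{I,I'}$, where
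\[
E_{I,I'}(s)=\frac{(-u)^{|I|}w(I)\,(-v)^{|I'|}w(I')}{\tau(u)\tau(v)}\cdot\frac{t_I(s)}{t_{I'}(s)}.
\]
We have $|t_i(s)|\le1+|s+1-\mu_i|^{-1}$ and $|t_i(s)|^{-1}\le1+|s-\mu_i|^{-1}$. The set $I\triangle I_k$ has diameter at most $2\|I\|_k$. So Lemma \ref{dom}, \eqref{tauk} and \eqref{prod} give, on our circles,
\[
|E_{I,I'}(s)|\le C_0N^4e^{-A(\|I\|_k+\|I'\|_{k'})/70}\,T(s),\qquad T(s):=\big|t_{I_k}(s)/t_{I_{k'}}(s)\big|.
\]
Let $D=|k-k'|$. The number $|\log|u/v||$ is at least $\log2$ and at least $AD/50$, so
\[
|u/v|^\zeta\le2^{-|\zeta|/2}e^{-A|\zeta|D/100}.
\]
If $\zeta>0$, then $k\le k'$ and $T(s)$ is a product of $D$ consecutive factors $|t_i(s)|^{-1}$. If $\zeta<0$, it is a product of $D$ consecutive factors $|t_i(s)|$. We claim that
\begin{equation}\label{T}
T(s)\le(11N)^6e^{A|\zeta|D/200}.
\end{equation}
For $|\zeta|\ge1/6$ this holds because $T(s)\le11N(C_0A)^D$, by \eqref{prod}. Let $|\zeta|<1/6$. Then $|s|\le1.2|\zeta|<1/5$, and $\operatorname{Re}s$ has the sign of $\zeta$. The product of the $t_i(s)^{-1}$ over a quadruple \eqref{mu} with parameter $y$ is
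\[
\Psi(s)=\frac{s-y}{s+y}\cdot\frac{s+1+y}{s-1-y}\cdot\frac{s+\frac23+y}{s-\frac23-y}\cdot\frac{s+\frac13-y}{s-\frac13+y}.
\]
If $\zeta>0$, the first factor has modulus at most $1$, and so $|\Psi(s)|\le e^{C_0|\zeta|}$. If $\zeta<0$, the same bound holds for $1/\Psi(s)=\Psi(-s)$. At most six factors of $T(s)$ belong to incomplete quadruples, and each is at most $11N$. This proves \eqref{T}. We conclude that
\begin{equation}\label{term}
|u/v|^\zeta|E_{I,I'}(s)|\le C_0N^{10}\,2^{-|\zeta|/2}\,e^{-A|\zeta|D/200}\,e^{-A(\|I\|_k+\|I'\|_{k'})/70}.
\end{equation}
Summing over $I$, $I'$ and $\zeta$, by \eqref{sum} and \eqref{series}, we get the first assertion.

\emph{Step 3: the distant case.} Now $D\ge n/3$. By \eqref{term}, the $\zeta$ with $|\zeta|\ge Q/N$ contribute at most $Ce^{-cQ}$ to \eqref{series}. At most one $\zeta$ remains. It satisfies $|\zeta|=y_i$ for some $i$ with $Q<i\le2Q$, since these $y_i$ are all the elements of $\frac1N(\Z+\frac12)$ in $(0,Q/N)$.

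Suppose $\zeta=y_i$, and put $i_0=4i-2\in(n/3,2n/3]$, so that $\mu_{i_0}=1+\zeta$. Then $1/t_{i_0}$ is holomorphic on the disc $|s-\zeta|\le1/(10N)$ and vanishes at $\zeta$. For $p\ne i_0$, both $t_p$ and $1/t_p$ are holomorphic on this disc, by \eqref{arith} and because the $\mu_p$ are distinct. Hence the mean of $E_{I,I'}$ is zero whenever $i_0\notin I$ and $i_0\in I'$. As $k\le n/4$ and $k'\ge3n/4-1$, every other pair satisfies
\[
\|I\|_k+\|I'\|_{k'}\ge n/12-2=Q-2.
\]
By \eqref{term} and \eqref{sum}, these pairs contribute at most $Ce^{-cQ}$.

Suppose $\zeta=-y_i$, and put $i_0=4i-3$, so that $t_{i_0}(\zeta)=0$. In the same way, the mean of $E_{I,I'}$ is zero whenever $i_0\in I$ and $i_0\notin I'$. Now $k'\le n/4$ and $k\ge3n/4$, so the other pairs again contribute at most $Ce^{-cQ}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cut}]
Only the estimates of $P_a$ remain. For $\theta\in[-1,n+1]$ and $\rho=K-\frac12+N\theta$, let
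\[
h(\theta)=\tfrac12\big((K-\tfrac12)\log\rho-\rho\big)+\tfrac N2\sum_i\log^+(\rho/\rho_i).
\]
Then $h'(\theta)=\frac{N^2}{2\rho}(\nu-\theta)$, where $\nu=\nu(\theta)$ is the number of $r_i<\theta$. The factor $N^2/(2\rho)$ is monotone and at most $A$. The function $\nu-\theta$ has the primitive
\[
\sum_{i\le\nu}(\theta-r_i)-\frac{\theta^2}2=-\frac{(\theta-\nu)^2}2+\Big(\frac{\nu^2}2-\sum_{i\le\nu}r_i\Big),
\]
which is bounded by $C_0$, by Lemma \ref{fix}. Integrating by parts, we see that the oscillation of $h$ is at most $C$.

Let $|z|^2=\rho$ and $a^N=u_j$. Since $u_{i+1}/u_i\ge e^{A/20}$,
\[
|z|^{K-1/2}|\tau(z^N)|e^{-|z|^2/2}\le Ce^{h(\theta)},\qquad|a|^{K-1/2}|\tau_j(u_j)|e^{-|a|^2/2}\ge ce^{h(r_j)}.
\]
Also $|z/a|^{K+m}=|z/a|^{K-1/2}|z^N/u_j|^{s_m}$. So \eqref{Pa} gives
\[
P_a^\sharp(z)\le C\max_m|z^N/u_j|^{s_m}|\Phi_j(z^N,s_m)|.
\]
Given $l\in[K,2K)$, choose $\rho$ with $|\rho-l|\le N$ and $\rho^{N/2}\in\A_k$ for some $k$. Lemma \ref{fock}(ii) and Lemma \ref{green} give $|\langle P_a,e_l\rangle|\le CK^C$, which proves (a). The indices $k$ and $j$ differ by at most $C_0$ from $(l-K)/N$ and $(|a|^2-K)/N$, respectively. So under the hypothesis of (b) we are in the distant case of Lemma \ref{green}. Since $Q\ge c\sqrt K$, this proves (b).
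\end{proof}

\section{A Gabor basis of $\Sch_\omega(\R^d)$}\label{sec4}

We place the sets of Proposition \ref{cut} on a geometric sequence of annuli. Property (b) makes the regions between the annuli almost independent of each other.

\begin{Prop}\label{glue}
There is a uniformly discrete set $\Sigma\subset\C$ such that the localized matrix $M=(\ell_a(e_k))_{a\in\Sigma,k\in\N_0}$ has a localized two-sided inverse.
\end{Prop}

\begin{proof}
For any uniformly discrete $\Sigma$, the matrix $M$ is localized by Lemma \ref{fock}(i). Fix $A$ and let $Q_0$ be large. For $\nu\ge1$, let $K_\nu$, $\Gamma_\nu$ and $P_a$ $(a\in\Gamma_\nu)$ be given by Proposition \ref{cut} with $Q=2^\nu Q_0$. Then
\[
3K_\nu\le K_{\nu+1}\le4K_\nu,\qquad\Gamma_\nu\subset\{0.9K_\nu\le|a|^2\le2K_\nu\}.
\]
Put $K_0=0$, $\Gamma_0=\emptyset$ and $R_\nu=K_{\nu+1}^{1/2}$. Until $Q_0$ is fixed in Step 3, the constants do not depend on $Q_0$ or $\nu$.

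\emph{Step 1: the spaces between the annuli.} For $\nu\ge0$ let $\mathcal Y_\nu$ be the span of
\[
\tilde e_k:=e_k-\sum_{a\in\Gamma_\nu\cup\Gamma_{\nu+1}}\ell_a(e_k)P_a,\qquad2K_\nu\le k<K_{\nu+1}.
\]
It is contained in $\spn\{e_l:K_\nu\le l<2K_{\nu+1}\}$. Each $F\in\mathcal Y_\nu$ equals $\sum_k\langle F,e_k\rangle\tilde e_k$, with $k$ in the range above. By Lemma \ref{fock}(iii),
\begin{equation}\label{samp}
\|F\|\le CR_\nu^C\max_{a\in\Omega_\nu}|\ell_a(F)|,\qquad F\in\mathcal Y_\nu,\quad\Omega_\nu:=\{2K_\nu\le|a|^2\le K_{\nu+1}\}.
\end{equation}

We claim that $|\langle\tilde e_k,e_l\rangle|\le Ce^{-cR_\nu}$ if $l<1.2K_\nu$ or $l>1.8K_{\nu+1}$. In the first case only the $a\in\Gamma_\nu$ contribute. If $|a|^2\le1.8K_\nu$, then $\ell_a(e_k)$ is exponentially small by Lemma \ref{fock}(i). Otherwise $\langle P_a,e_l\rangle$ is exponentially small by Proposition \ref{cut}(b). In the second case we split $\Gamma_{\nu+1}$ at $|a|^2=1.2K_{\nu+1}$ and argue in the same way.

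It follows that, for $F\in\mathcal Y_\nu$,
\begin{equation}\label{small}
|\ell_b(F)|\le Ce^{-c(R_\nu+|b|)}\|F\|
\end{equation}
whenever $|b|^2<1.1K_\nu$, or $|b|^2>1.9K_{\nu+1}$, or $b\in\Gamma_\nu\cup\Gamma_{\nu+1}$. In the first two cases this follows from the claim and Lemma \ref{fock}(i). For $b\in\Gamma_\nu$ we have $\ell_b(\tilde e_k)=-\sum_{a\in\Gamma_{\nu+1}}\ell_a(e_k)\ell_b(P_a)$, and Lemma \ref{fock}(i) applies to $\ell_b(P_a)$. The case $b\in\Gamma_{\nu+1}$ is symmetric.

\emph{Step 2: Fekete points.} Let $W(a)=e^{-\dist(a,\Omega_\nu)}$. Among all sets of $\dim\mathcal Y_\nu$ points of $\C$, choose one, $\Delta_\nu$, that maximizes $|\det(W(a)\ell_a(\tilde e_k))_{a,k}|$. The maximum is attained because the entries vanish at infinity, and it is positive by \eqref{samp}. For $a\in\Delta_\nu$, let $P_a\in\mathcal Y_\nu$ be defined by $\ell_b(P_a)=\delta_{ab}$ for $b\in\Delta_\nu$. By Cramer's rule and maximality,
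\begin{equation}\label{fek}
W(b)|\ell_b(P_a)|\le W(a),\qquad b\in\C.
\end{equation}
With \eqref{samp} this gives $1\le\|P_a\|\le CR_\nu^CW(a)$. So $\dist(a,\Omega_\nu)\le C\log R_\nu$. For large $Q_0$ we deduce that $|a|^2<1.1K_{\nu+1}$, and that $|a|^2>1.9K_\nu$ if $\nu\ge1$.

Let $\Sigma=\bigcup_{\nu\ge0}(\Gamma_\nu\cup\Delta_\nu)$. For $a\in\Delta_\nu$, estimate \eqref{small} applies to $P_a$ at every point of the sets $\Gamma_{\nu'}$, and of the sets $\Delta_{\nu'}$ with $\nu'\ne\nu$. Hence, for large $Q_0$, the union is disjoint and $|\ell_b(P_a)|\le1/2$ for all $b\in\Sigma\setminus\{a\}$. By \eqref{fek} we also have $|\ell_b(P_a)|\le e^{|a-b|}$ on $\C$. Lemma \ref{fock}(iv) shows that $a$ is at distance at least $\delta$ from the rest of $\Sigma$. As $\bigcup_\nu\Gamma_\nu$ is uniformly discrete, so is $\Sigma$.

\emph{Step 3: the biorthogonal system.} Put
\[
G_a:=P_a\quad(a\in\Delta_\nu),\qquad G_a:=P_a-\sum_{b\in\Delta_{\nu-1}\cup\Delta_\nu}\ell_b(P_a)P_b\quad(a\in\Gamma_\nu).
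\]
The $P_a$, $a\in\Sigma$, span all polynomials, and hence so do the $G_a$. Also $\|G_a\|\le CR_\nu^C$ for $a\in\Gamma_\nu\cup\Delta_\nu$.

Let $a\in\Gamma_\nu$. The points $b\in\Sigma$ outside $\Delta_{\nu-1}\cup\Gamma_\nu\cup\Delta_\nu$ satisfy $|b|^2\le\frac23K_\nu$ or $|b|^2\ge2.7K_\nu$. At these points $|\ell_b(P_a)|\le Ce^{-c(R_\nu+|b|)}$, by Lemma \ref{fock}(i). Together with \eqref{small}, this gives for all $a,b\in\Sigma$
\[
\ell_b(G_a)=\delta_{ab}+\mathcal E_{ba},\qquad|\mathcal E_{ba}|\le\varepsilon_a\varepsilon_b,
\]
where $\varepsilon_a=Ce^{-cR_\nu}$ for $a\in\Gamma_\nu\cup\Delta_\nu$. This last set has at most $R_\nu^2$ points, so we can fix $Q_0$ with $\sum_a\varepsilon_a^2\le1/2$. The Neumann series then gives $(1+\mathcal E)^{-1}=1+\mathcal E'$, with $|\mathcal E'_{ba}|\le2\varepsilon_a\varepsilon_b$. Define
\[
F_a:=G_a+\sum_b\mathcal E'_{ba}G_b.
\]
Then $\ell_b(F_a)=\delta_{ab}$ and $G_a=\sum_b\ell_b(G_a)F_b$, with absolute convergence in $\mathcal H$. By linearity, $e_k=\sum_b\ell_b(e_k)F_b$. So $M'=(\langle F_a,e_k\rangle)_{k,a}$ is a two-sided inverse of $M$.

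Now that $Q_0$ is fixed, $\langle a\rangle$ is comparable to $R_\nu$ on $\Gamma_\nu\cup\Delta_\nu$, and $\langle G_a,e_k\rangle=0$ unless $\langle k\rangle$ is comparable to $\langle a\rangle$. Hence the matrix $(\langle G_a,e_k\rangle)$ is localized, and
\[
|\langle F_a-G_a,e_k\rangle|\le2\varepsilon_a\sum_b\varepsilon_b|\langle G_b,e_k\rangle|\le Ce^{-c(\langle a\rangle+\langle k\rangle)}.
\]
So $M'$ is localized.
\end{proof}

We can now prove the main result.

\begin{Th}\label{main}
Let $g=H_1\otimes\dots\otimes H_1$. There are a uniformly discrete set $\Lambda\subset\R^{2d}$ and functions $\gamma_\sigma\in\Sch^1_1(\R^d)$, $\sigma\in\Lambda$, with
\[
\langle\gamma_\sigma,\Pi(\sigma')g\rangle=\delta_{\sigma\sigma'},\qquad\|\gamma_\sigma\|_{L^2}\le C\langle\sigma\rangle^C,
\]
such that the following holds for every weight function $\omega$.
\begin{itemize}
\item[(a)] The operators $C_g:\Sch_\omega(\R^d)\to\tilde\Lambda_\omega$ and $D_g:\tilde\Lambda_\omega\to\Sch_\omega(\R^d)$ are surjective topological isomorphisms.
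\item[(b)] The systems $\{\Pi(\sigma)g\}_{\sigma\in\Lambda}$ and $\{\gamma_\sigma\}_{\sigma\in\Lambda}$ are absolute Schauder bases of $\Sch_\omega(\R^d)$, and unconditional Schauder bases of its strong dual $\Sch'_\omega(\R^d)$. In both spaces
\[
f=\sum_{\sigma\in\Lambda}\langle f,\gamma_\sigma\rangle\,\Pi(\sigma)g=\sum_{\sigma\in\Lambda}\langle f,\Pi(\sigma)g\rangle\,\gamma_\sigma.
\]
\end{itemize}
The same statements hold for $\Sch^s_s(\R^d)$, $s\ge1$, with $\lambda^s(\Lambda)$ in place of $\tilde\Lambda_\omega$.
\end{Th}

\begin{proof}
Let $\Lambda=\{(x,\xi):(x_j-i\xi_j)/\sqrt2\in\Sigma\text{ for }1\le j\le d\}$, and let $T=(\langle H_k,\Pi(\sigma)g\rangle)_{\sigma,k}$. By \eqref{stft}, $T$ is $M^{\otimes d}$ with its rows multiplied by unimodular numbers. By Proposition \ref{glue} and Lemma \ref{loc}, $T$ and $T^*$ are localized and have localized inverses. These four matrices act continuously on the spaces $\lambda_\omega$ and $\lambda^s$, in which finite sequences are dense. Hence $T$ and $T^*$ are surjective isomorphisms. In Hermite coordinates $C_g$ is $T$ and $D_g$ is $T^*$, so (a) follows from Theorem \ref{hermite}.

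Let $\gamma_\sigma$ be the function whose Hermite coefficients are the $\sigma$th column of $T^{-1}$. It has the stated properties because $T^{-1}$ is localized. The unit vectors are an absolute basis of $\lambda_\omega(\Lambda)$, by $(\gamma)$, and of $\lambda^s(\Lambda)$. They are also an unconditional basis of the strong duals. The operators $D_g$ and $C_g^{-1}$ carry them to $\Pi(\sigma)g$ and $\gamma_\sigma$. On the duals the same is done by the adjoints of $C_g$ and $D_g^{-1}$. This proves (b).
\end{proof}

\begin{Rem}
The kernel theorem now takes a simple form. By Theorem \ref{main}(a), the Gabor matrix $(\langle B\Pi(\sigma')g,\Pi(\sigma)g\rangle)_{\sigma,\sigma'}$ gives a bijection between the continuous operators $B:\Sch_\omega(\R^d)\to\Sch'_\omega(\R^d)$ and \emph{all} the matrices that are $O(e^{k\omega(|\sigma|)+k\omega(|\sigma'|)})$ for some $k$. For a redundant frame, the entries of a Gabor matrix are subject to linear relations.
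\end{Rem}

\begin{Rem}
Theorem \ref{main} also holds for the spaces $\Sch_{(M_p)}(\R^d)$ of \cite[Section 4]{BJOS}, if $(M_p)$ satisfies Komatsu's conditions $(M1)$ and $(M2)'$, and $(M_p/p!)^{1/p}\to+\infty$. By \cite{L}, the Hermite coefficients are then described by the weights $e^{M(j\langle k\rangle)}$, $j\in\N$, where $M(t)$ is the associated function. We have $M(t)=o(t)$, and $M(t)+\log t\le M(Ht)+H$ for some $H>1$. This is all that the proof of Lemma \ref{loc} needs.
\end{Rem}

\section{Lattices, the Gaussian window and larger weights}\label{sec5}

We first show that both the lattice and the window of \cite{BJOS} had to be changed.

\begin{Prop}\label{nogo}
Let $\omega$ be a weight function, $\varphi\in\Sch_\omega(\R^d)$, and let $\Lambda$ be uniformly discrete. If $\Lambda$ is a lattice, or if $\varphi(y)=e^{-b|y|^2/2}$ with $b>0$, then $C_\varphi$ is not an isomorphism of $\Sch_\omega(\R^d)$ onto $\tilde\Lambda_\omega$. In the Gaussian case $\{\Pi(\sigma)\varphi\}_{\sigma\in\Lambda}$ is not a Schauder basis of $\Sch_\omega(\R^d)$ either.
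\end{Prop}

\begin{proof}
Let $\Lambda$ be a lattice, suppose that $C_\varphi$ is such an isomorphism, and let $\gamma=C_\varphi^{-1}\delta_0$. Then $\Pi(\sigma)\gamma=C_\varphi^{-1}\delta_\sigma$, so these functions are complete in $\Sch_\omega$, and hence in $L^2$. The systems $\{\Pi(\sigma)\gamma\}$ and $\{\Pi(\sigma)\varphi\}$ are biorthogonal Bessel sequences. So the first is a Riesz basis of $L^2$ with a Schwartz window. This contradicts the Balian--Low theorem \cite[Corollary 1.2]{GOR}.

Let $\varphi$ be the Gaussian, and put $B=\partial_1+by_1$ and $\zeta(x,\xi)=bx_1+i\xi_1$. Then $B\Pi(\sigma)\varphi=\zeta(\sigma)\Pi(\sigma)\varphi$ for all $\sigma\in\R^{2d}$. Suppose that $\gamma\in\Sch'_\omega$ satisfies $\langle\gamma,\Pi(\sigma)\varphi\rangle=\delta_{\sigma\sigma_0}$ on $\Lambda$, for some $\sigma_0\in\Lambda$. For $\gamma_1=(B-\zeta(\sigma_0))^*\gamma$ we get
\[
\langle\gamma_1,\Pi(\sigma)\varphi\rangle=\overline{\zeta(\sigma)-\zeta(\sigma_0)}\,\langle\gamma,\Pi(\sigma)\varphi\rangle.
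\]
This vanishes on $\Lambda$, but not on all of $\R^{2d}$. So the system is not complete in $\Sch_\omega$, and it cannot be a Schauder basis. If $\gamma\in\Sch_\omega$, then $\gamma_1\in\Sch_\omega$, and $C_\varphi$ is not injective.
\end{proof}

The last result concerns condition $(\beta)$. Its proof uses the fact that a first order condition shared by many functions gives a zero of high order of their Wronskian. Faulhuber and Petersen \cite{FP} used this fact to determine the frame set of $H_1$. We combine it with a second Wronskian, built from the coefficient functionals.

\begin{Th}\label{sharp}
Let $\omega(t)=t^\kappa$ with $1<\kappa<2$. There is no uniformly discrete set $\Lambda\subset\R^2$ such that $C_{H_1}$ is an isomorphism of $\Sch_\omega(\R)$ onto $\tilde\Lambda_\omega$.
\end{Th}

\begin{proof}
Suppose there is one, and let $\Sigma\subset\C$ correspond to it by \eqref{stft}. After a time-frequency shift we may assume that $0\notin\Sigma$. Let $F_a$ be the Bargmann transform of the element of $\Sch_\omega(\R)$ with $\ell_b(F_a)=\delta_{ab}$ on $\Sigma$. Then $F=\sum_a\ell_a(F)F_a$ for every polynomial $F$. By the continuity of the inverse, Theorem \ref{hermite} and Lemma \ref{fock}(i), there are $\beta,\beta'>0$ such that
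\[
\|F_a\|\le Ce^{\beta|a|^\kappa},\qquad F_a^\sharp(z)\le Ce^{\beta'|a|^\kappa-(5\beta+2)|z|^\kappa}.
\]
As $\Sigma$ is uniformly discrete, there are arbitrarily large $R$ for which the circle $|z|=R$ is at distance at least $2c/R$ from $\Sigma$. Let $\mathcal R=\{z:||z|-R|\le c/R\}$ and $p=\lfloor R\rfloor$. For $0\le k<p$ define
\begin{align*}
f_k&:=\sum_{|a|\le2\sqrt p}\ell_a(e_k)F_a,\\
\phi_k(z)&:=\frac{\sqrt{k!}}{z^{k+1}}-\sum_{a\in\Sigma}\langle F_a,e_k\rangle e^{-|a|^2/2}\Big(\frac1{(z-a)^2}-\frac{\bar a}{z-a}\Big).
\end{align*}
We shall apply Jensen's formula to the meromorphic function
\[
V(z):=z^{p^2}\Wr(f_0,\dots,f_{p-1})(z)\,\Wr(\phi_0,\dots,\phi_{p-1})(z).
\]

\emph{The size of $V$ on $|z|=R$.} On $\mathcal R$ we have $|f_k|\le Ce^{R^2/2+p-(5\beta+2)R^\kappa}$. Let $q=\lfloor R^2\rfloor$. Apply the identity $\langle F,e_k\rangle=\sum_a\ell_a(F)\langle F_a,e_k\rangle$ to the polynomial $F(w)=(1-(w/z)^q)/(z-w)$. This gives
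\[
\phi_k(z)=-\frac{\sqrt{q!}}{z^q}\sum_a\langle F_a,e_k\rangle\Big(\frac{\ell_a(e_q)}{z-a}+\frac{e^{-|a|^2/2}e_q(a)}{(z-a)^2}\Big).
\]
On $\mathcal R$ we have $\sqrt{q!}\,|z|^{-q}\le CRe^{-R^2/2}$. So $|\phi_k|\le Ce^{-R^2/2+5\beta R^\kappa}$ there, by Lemma \ref{fock}(i). Cauchy's estimates on discs of radius $c/R$ now give
\[
\log|V(z)|\le-2pR^\kappa+CR^2\log R,\qquad|z|=R.
\]

\emph{The value at the origin.} By Lemma \ref{fock}(i), $\|f_k-e_k\|\le Ce^{-cp}$. So the first Wronskian has modulus at least $1/2$ at $0$ when $R$ is large. Near $0$ we have $\phi_k(z)=\sqrt{k!}\,z^{-k-1}(1+O(z))$. The leading term of the second Wronskian is therefore $z^{-p^2}\prod_k\sqrt{k!}$ times the Vandermonde determinant of $-1,\dots,-p$. Hence $V$ is holomorphic at $0$ and $|V(0)|\ge1/2$.

\emph{The poles.} At $a\in\Sigma$ the principal parts of the $\phi_k$ are proportional. After a linear change, only one of these functions has a pole at $a$, of order at most $2$. So their Wronskian has a pole of order at most $p+1$. If $|a|>2\sqrt p$, every $f$ in the span of the $f_k$ satisfies $f'(a)=\bar af(a)$, and so it cannot have a simple zero at $a$. The $p$ distinct orders of vanishing in this span are then at least $0,2,3,\dots,p$. Thus the first Wronskian vanishes at $a$ to order at least $p-1$, and $V$ has at most a double pole there.

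Jensen's formula gives
\[
-\log2\le-2pR^\kappa+CR^2\log R+2\sum_{|a|<R}\log\frac R{|a|}+(p+1)\sum_{|a|\le2\sqrt p}\log\frac R{|a|}.
\]
The last two terms are $O(R^2\log R)$, because $\Sigma$ is uniformly discrete. Since $\kappa>1$, this is false for large $R$.
\end{proof}

We do not know whether another window gives a Gabor basis for these larger weights, or whether Gaussians are the only nonzero windows that generate no Gabor basis of $\Sch(\R)$.

\end{document}
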